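\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}[theorem]{Model}
\newtheorem{algo}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\Tr}{Tr}

\title{A Fast $(1+o(1))$-Approximation of the Planted Cut\\ under Permutation-Invariant Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

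\begin{abstract}
We study Balanced Cut in the PIE model of Makarychev, Makarychev and Vijayaraghavan. Two communities carry arbitrary graphs, and an arbitrary noise graph is placed between them after a random relabeling of its vertices. The known algorithm for this model loses a constant factor in both the value and the balance of the cut, and it relies on slow semidefinite programs. Cohen-Addad, d'Orsi and Mousavifar asked whether such a guarantee can be reached in near-linear time.

We remove both losses. If the noise has at least $n\log^{10}n$ edges, we find in polynomial time a cut of value at most $1+o(1)$ times the planted one, whose sides have the planted sizes up to $o(n)$. The running time is $(m+n)^{1+o(1)}$ when the maximum degree of the noise is within a factor $n^{o(1)}$ of its average, and also when $m\le n^{1+o(1)}$. If the noise may also fall inside the communities, we find in the same time a balanced cut within a constant factor of the number of noise edges. The proofs rest on a new structural fact: however structured the noise is, the two-edge paths that use exactly one noise edge are spectrally pseudorandom.
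\end{abstract}

\section{Introduction}

Cutting a graph into two large pieces along few edges is a basic task in clustering and in algorithm design. In the worst case, the best known approximation ratio is $O(\sqrt{\log n})$ \cite{ARV}. The instances that people want to cluster are rarely worst-case, since they tend to consist of real communities joined by accidental edges.

\paragraph*{Beyond worst-case instances}
Makarychev, Makarychev and Vijayaraghavan \cite{MMV12} modeled this situation with arbitrary communities joined by independent random edges, and gave a constant factor approximation. Cohen-Addad, d'Orsi and Mousavifar \cite{CDM} presented an almost-linear time algorithm for the same model.

Independence is a strong assumption on noise. Accidental edges may come from a second network with hubs, bicliques or a geometry of its own, which is merely unrelated to the first. The model of \emph{permutation-invariant random edges} (PIE) \cite{MMV14} captures this by assuming only that the noise ignores the identities of the vertices. The algorithm of \cite{MMV14} finds a $\Theta(1)$-balanced cut whose value is within a large constant factor of the number of noise edges, and \cite{CDM} leave a fast algorithm as an open question.

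A constant factor is a weak guarantee here. If a constant fraction of all edges is noise, a random bisection already achieves it. We therefore ask: \textit{can an efficient algorithm do as well as the planted cut itself, when both the communities and the noise have arbitrary structure?}

\subsection{Results}

We use the following form of the model, in which the adversary may also delete noise.

\begin{model}[Permutation-invariant cut with deletions]\label{model}
Let $a\in(0,1/2]$ be a constant. A graph $F$ on $V=[n]$ is generated as follows.
\begin{enumerate}
\item[(i)] The adversary picks a partition $(A,B)$ with $|A|,|B|\ge an$, a graph $G$ with no edges between $A$ and $B$, and a graph $H$ all of whose edges join $A$ to $B$.
\item[(ii)] A permutation $\pi$ with $\pi(A)=A$ and $\pi(B)=B$ is drawn uniformly at random.
\item[(iii)] Having seen $\pi$, the adversary deletes any edges of $\pi(H)$. The graph $F$ is the union of $G$ and what remains of $\pi(H)$.
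\end{enumerate}
\end{model}

Every permutation-invariant distribution of cut edges is a mixture of the distributions $\pi(H)$. Let $m=|E(F)|$. The algorithm receives $F$, the size $|A|$, a number $\alpha\ge\max\{|E(H)|,\,n\log^{10}n\}$, and an upper bound $\Delta$ on the degrees of $H$.\footnote{For polynomial time, $\alpha$ and $\Delta$ need not be known. Take $\Delta=n$, try all powers of two for $\alpha$, and keep the cheapest output.} Set
\[
\eps=(\log n)^{-1/100},\qquad q=1+\frac{\min\{m,\Delta n\}}{\alpha}.
\]

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given a graph $F$ from Model~\ref{model}, outputs with probability $1-o(1)$ a set $S$ with
\[
\bigl||S|-|A|\bigr|\le 2\eps n\qquad\text{and}\qquad |E(S,V\setminus S)|\le |E(A,B)|+O(\eps\alpha).
\]
Its running time is $(m+n)\cdot n^{o(1)}\cdot q^{O(1)}$.
\end{theorem}

Suppose that nothing is deleted and $|E(H)|\ge n\log^{10}n$. With $\alpha=\Theta(|E(H)|)$, the value is then at most $(1+o(1))|E(A,B)|$. To our knowledge, no such guarantee was known in the PIE model in polynomial time.

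Since $q\le n$, the running time is polynomial for every $H$. It is almost linear when $\Delta\le n^{o(1)}\alpha/n$. It is also almost linear, with no condition on the degrees, when $m\le n^{o(1)}\alpha$.

\paragraph*{Generalizations}
The model of \cite{MMV14} also lets $H$ have edges inside $A$ and $B$. Taking $G$ empty then gives worst-case instances, so one compares with the size of $H$ and not with the planted cut. Our method covers this case too.

\begin{theorem}\label{thm:general}
Let $H$ in Model~\ref{model} be an arbitrary graph on $V$. There is a randomized algorithm, with the running time of Theorem~\ref{thm:main}, that outputs with probability $1-o(1)$ a cut of value $O(\alpha)$ with at least $an/4$ vertices on each side.
\end{theorem}

This answers the question of \cite{CDM} whenever $q=n^{o(1)}$. We do not know how to remove the dependence on $q$, which matters when the noise has very large hubs and $F$ is much denser than the noise.

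\subsection{Related Research}

Planted bisections with random communities go back to \cite{BCLS}, and monotone adversaries to \cite{FK}. The goal there is to recover the partition. In Model~\ref{model} recovery is impossible in general, and the goal is a cheap cut.

The closest work is \cite{MMV14}, which obtains value $O(|E(H)|+n\log^3n)$ and balance $\Theta(1)$ in polynomial time. For independent noise, \cite{MMV12} and \cite{CDM} obtain constant factors, using the \emph{geometric expansion} of random cuts. Their technique of removing long edges builds on \cite{KMM}. A ratio close to one is known for correlation clustering with independent errors on a fixed graph \cite{MMV15}.

We borrow several ideas. The distinction between heavy and light vertices is from \cite{MMV12}. Running matrix multiplicative weights \cite{AK} against an oracle that either rounds or finds a violated constraint is the approach of \cite{CDM}. Rounding solutions of low global correlation is due to \cite{BRS,GS}, and to \cite{RT} under a balance constraint. We reach such solutions by an energy argument in the style of \cite{FrK}. We also use the random partitions of \cite{CKR}.

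\section{Techniques}

\paragraph*{Slow algorithms in the PIE model}
Consider a vector solution in which few vertices are close to any one point. If the noise is independent, few noise edges can be short. Under PIE noise this fails, because the solution may follow the geometry of $H$. The authors of \cite{MMV14} show, by compressing $\pi$, that a solution cannot follow both $G$ and $H$ closely. They then repeatedly delete long edges.

\paragraph*{Roadblocks to a ratio of one}
Deleting long edges costs a constant factor, so long edges have to be rounded without loss. This is easy for an edge whose endpoints are uncorrelated. Correlated edges, however, may come from $G$, from $H$, or from both at the same vertex. We cannot tell which, and so we cannot declare any of them uncut.

\paragraph*{Mixed wedges}
We look at paths of length two, which we call wedges. The ends of a wedge lie on the same side if both its edges come from $G$, and also if both come from $H$. Hence the planted cut separates only the \emph{mixed} wedges, which use one edge of each graph.

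Up to normalization, mixed wedges are counted by the product of the adjacency matrix of $G$, the permutation matrix of $\pi$, and the adjacency matrix of $H$. This product is a sum of $n$ small rank-one matrices, and it concentrates in spectral norm. In this sense, squaring the graph turns arbitrary permuted noise into pseudorandom noise. As a result, wedges with correlated ends are almost never cut by $(A,B)$, and we may impose this as a constraint.

\paragraph*{Main challenge: rounding without loss}
We split the undecided vertices into small classes and round each class with its own random threshold. This is lossless, except on correlated edges that join different classes.

The wedge constraints yield a partition $P$ into small parts that separates few correlated wedges. A second use of pseudorandomness shows that the correlated neighbors of a typical vertex $u$ lie almost entirely in one part $p(u)$. We give $u$ the unordered label $\{P(u),p(u)\}$. The two endpoints of almost every correlated edge then get the same label, whether that edge is noise or not.

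\begin{remark}[On the density of the noise]
Our ratios need $n\log^{10}n$ noise edges, against $n\log^3n$ for the constant factor of \cite{MMV14}. We have not optimized the exponents, and the bounds are asymptotic. The question of \cite{CDM} on the least density that permits a constant factor is not addressed here.
\end{remark}

\subsection{Perspective}
The algorithm never learns which edges are noise, and it does not estimate any feature of $H$. It uses only that the two graphs are unrelated. The theorem shows that this alone is enough to match the planted cut, even when each graph is as structured as a worst-case instance.

\section{Organization and notation}

Section~\ref{sec:alg} presents the algorithm, and Appendix~\ref{app:back} collects the tools. Appendix~\ref{app:wedge} proves the structural theorem. Appendix~\ref{app:oracle} constructs the oracle, and Appendix~\ref{app:general} proves Theorem~\ref{thm:general}.

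Constants may depend on $a$. We assume that $n$ is large, so that constants and $\log\log n$ are smaller than any fixed power of $1/\eps$. We may also assume $\alpha\le n^3$. An event has \emph{high probability} if it fails with probability $n^{-c}$ for a constant $c$ of our choice. Running times count arithmetic operations.

\paragraph*{Vectors and matrices}
For a measure $\rho$ we write $\ip{f,g}_\rho=\sum_i\rho(i)f_ig_i$, with norm $\norm{\cdot}_\rho$. A quadratic form $\varphi(y)=\sum Q_{ij}y_iy_j$ is evaluated on vectors by $\varphi(v)=\sum Q_{ij}\ip{v_i,v_j}$. It has \emph{width} $\Lambda$ with respect to $\rho$ if $\sum|Q_{ij}||y_i||y_j|\le\Lambda\norm y_\rho^2$ for all real $y$.

\paragraph*{Graphs}
Neighborhoods $N(u)$ and degrees refer to $F$. The edges of $F$ outside $G$ are \emph{noise} edges. We set $d=\alpha/n$ and $D(u)=\deg(u)+d$, and define
\[
\nu(i)=\sum_{u\in N(i)}\frac1{D(u)},\qquad \nu'(u)=\sum_{i\in N(u)}\frac{\nu(i)}{D(i)},\qquad \mu=\frac{1+\nu+\nu'}{3n}.
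\]
Both $\nu$ and $\nu'$ have total mass at most $n$, so $\mu(V)\le1$. The planted assignment $x$ equals $1$ on $A$ and $-1$ on $B$.

\section{A fast algorithm for permutation-invariant noise}\label{sec:alg}

The algorithm needs one deterministic property of its input.

\begin{definition}[Wedge]
A \emph{wedge} is an ordered triple $(i,u,j)$ with $i,j\in N(u)$. Its \emph{center} is $u$, its \emph{ends} are $i$ and $j$, and its \emph{weight} is $1/D(u)$. It is \emph{mixed} if exactly one of $ui,uj$ is an edge of $G$.
\end{definition}

\begin{definition}[Wedge expansion]\label{def:wedge}
The pair $(F,G)$ is \emph{wedge expanding} if the following holds with a fixed constant $C$. Let $\gamma\in(0,1]$, and let $K\in[0,1]^{V\times V}$ be positive semidefinite with $\sum_i\nu(i)K(i,j)\le\gamma n$ for all $j$. Then
\[
\sum_{(i,u,j)\text{ mixed}}\frac{K(i,j)}{D(u)}\le C\bigl(\sqrt\gamma+\log^{-3}n\bigr)\alpha .
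\]
\end{definition}

\begin{theorem}[Main theorem]\label{thm:tech}
Let $\alpha\ge n\log^{10}n$. Let $F$ be a graph with a partition $(A,B)$, and let $G$ consist of the edges inside $A$ and $B$. Suppose that
\begin{enumerate}
\item the cut $(A,B)$ has at most $\alpha$ edges, and at most $\Delta$ at each vertex;
\item $(F,G)$ is wedge expanding.
\end{enumerate}
Then Algorithm~\ref{alg} meets the guarantees of Theorem~\ref{thm:main} with high probability.
\end{theorem}

Theorem~\ref{thm:main} follows by combining this with the next result, which is proved in Appendix~\ref{app:wedge}.

\begin{theorem}[Wedge expansion of permuted graphs]\label{thm:wedge}
Let $G$ and $H$ be arbitrary graphs with $|E(H)|\le\alpha$. With high probability over $\pi$, the pair $(F,G)$ is wedge expanding for every choice of deletions.
\end{theorem}

\subsection{The algorithm}

We first contract well-connected sets. Apply Fact~\ref{fact:ed} to $F$ with the counting measure and $\Phi=2\Delta+1$, and call the clusters \emph{supernodes}. The planted cut has at most $\Delta\min\{|Y|,|Y'|\}$ edges between any two sets $Y\subseteq A$ and $Y'\subseteq B$. Hence $x$ is constant on every supernode.

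We identify functions on supernodes with functions on $V$ that are constant on supernodes. Let $E^\circ$ be the set of edges between different supernodes, and let $\deg^\circ$ be the degree in $E^\circ$. Put
\[
W=\alpha+|E^\circ|=O(q\alpha\log^2n),\qquad \omega(i)=\deg^\circ(i)+\sum_{u\in N(i)}\frac{\deg^\circ(u)}{D(u)} .
\]
Let $I$ consist of the supernodes and one extra index $0$, and set $x_0=1$. Let $\rho$ be the probability measure on $I$ proportional to $\mu+\omega/W$ on the supernodes and to $1$ on the index $0$. Since $\omega(V)\le4W$, the normalizing constant is at most $6$.

Set $\delta=\eps^{62}$. The oracle receives unit vectors $(v_i)_{i\in I}$, a guess $\tau$ for the value of the planted cut, and an estimate $z$ of $x$. A quadratic form $\varphi$ is \emph{valid} if $\varphi(x)\le0$. It is \emph{global with direction $f$} if $\norm f_\mu=1$ and $\varphi(y)=\delta^{-1}\ip{f,\,y-y_0z}_\mu^2$.

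\begin{lemma}[Oracle]\label{lem:oracle}
Assume the hypotheses of Theorem~\ref{thm:tech}. Let $|E(A,B)|\le\tau\le2\alpha$ and $\norm z_\mu\le1/\delta$, and let the $v_i$ have dimension $\poly(q\log n)$. There is an oracle that with high probability returns one of the following:
\begin{itemize}
\item \textbf{yes}, and a set $S$ with $||S|-|A||\le2\eps n$ and $|E(S,V\setminus S)|\le\tau+O(\eps\alpha)$;
\item \textbf{no}, and a form $\varphi$ of width $\Lambda=\poly(q\log n)$ with $\varphi(v)\ge1$. This form is either valid, or global and returned with its direction.
\end{itemize}
For every $\tau$, the oracle runs in time $(m+n)\poly(q\log n)$. Multiplying a vector by the matrix of $\varphi$ takes the same time.
\end{lemma}

\begin{algo}[Balanced cut under permutation-invariant noise]\label{alg}
Compute the supernodes. Then make $\lceil(8/\delta)^{4/\delta+2}\log^2n\rceil$ independent attempts as follows.
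\begin{enumerate}
\item Pick a random multiple $\tau$ of $\eps\alpha$ in $[0,2\alpha]$, and set $z=0$.
\item Repeat the following \emph{phase} at most $4/\delta+1$ times.
\begin{enumerate}
\item Run the learner of Lemma~\ref{lem:mmw} from scratch, with the oracle supplying the forms. If the oracle says \textbf{yes}, record $S$ and end the attempt.
\item Otherwise pick a random round of this run and a random sign. If the form of that round is global with direction $f$, replace $z$ by $z\pm\frac{\sqrt\delta}2f$.
\end{enumerate}
\end{enumerate}
Return the cheapest recorded set with $||S|-|A||\le2\eps n$.
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
There are $\exp(O(\log^{0.62}n\cdot\log\log n))=n^{o(1)}$ phases in total, each with $\poly(q\log n)$ rounds. This gives the running time. The bound $\norm z_\mu\le1/\delta$ holds throughout.

With probability $\Omega(\eps)$, an attempt has $|E(A,B)|\le\tau\le|E(A,B)|+\eps\alpha$. Consider a phase of such an attempt in which $\norm{x-z}_\mu\le1$ and the oracle always says \textbf{no}. By Lemma~\ref{lem:mmw}, the average of $\varphi_t(x)$ over the rounds is at least $1/2$.

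Valid forms have $\varphi_t(x)\le0$, and global forms have $\varphi_t(x)\le1/\delta$. So at least a $\delta/4$ fraction of the rounds have $\varphi_t(x)\ge1/4$. Such a round is global, and its direction satisfies $|\ip{f,x-z}_\mu|\ge\sqrt\delta/2$. With the right sign, the update decreases $\norm{x-z}_\mu^2$ by at least $\delta/4$. The phase therefore achieves this decrease with probability at least $\delta/8$.

Initially $\norm{x-z}_\mu^2\le1$, so there can be at most $4/\delta$ decreases in a row. Thus the attempt ends with \textbf{yes}, for a correct $\tau$, with probability $\Omega(\eps)(\delta/8)^{4/\delta}$. With high probability some attempt does so.
\end{proof}

\appendix

\section{Background}\label{app:back}

\begin{fact}[Expander decomposition {\cite[Theorem 3.2]{ADK}}]\label{fact:ed}
Take a graph with a vertex measure $\sigma$ whose nonzero values lie between $1/\poly(n)$ and $\poly(n)$, and let $\Phi>0$. In near-linear time one can, with high probability, partition the vertices into clusters such that
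\begin{itemize}
\item $|E(Y,Z\setminus Y)|\ge\Phi\min\{\sigma(Y),\sigma(Z\setminus Y)\}$ for every cluster $Z$ and every $Y\subseteq Z$;
\item there are $O(\Phi\,\sigma(V)\log^2n)$ edges between clusters.
\end{itemize}
\end{fact}

The statement extends to multigraphs, by subdividing each edge with a vertex of measure zero. It extends to edges of one common weight by scaling $\Phi$.

\begin{fact}[Matrix Bernstein for permutations {\cite[Corollary 10.3]{MJ}}]\label{fact:bern}
Let $(Z_{jk})_{j,k\le N}$ be symmetric $p\times p$ matrices with $\sum_{j,k}Z_{jk}=0$ and $\norm{Z_{jk}}\le R$. Put $\sigma^2=\frac1N\norm{\sum_{j,k}Z_{jk}^2}$. For a uniformly random permutation $\pi$ and all $t\ge0$,
\[
\Pr\Bigl[\lambda_{\max}\Bigl(\sum_jZ_{j\pi(j)}\Bigr)\ge t\Bigr]\le p\exp\Bigl(\frac{-t^2}{12\sigma^2+4\sqrt2Rt}\Bigr).
\]
\end{fact}

\subsection{The matrix multiplicative weights method}

Let $M_1,M_2,\dots$ be symmetric matrices indexed by $I$, of norm at most $1$, and let $0<\eta\le1$. Let $P_t$ be $\exp(-\eta\sum_{s<t}M_s)$, scaled to have trace $1$. The regret bound of \cite{AK} states that
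\begin{equation}\label{eq:regret}
\sum_{t\le T}\ip{M_t,P_t}\le\lambda_{\min}\Bigl(\sum_{t\le T}M_t\Bigr)+\eta T+\frac{\ln|I|}\eta .
\end{equation}
We need a version that produces unit vectors.

\begin{lemma}[Learner]\label{lem:mmw}
Let $\Lambda\ge1$. There is a procedure that runs for $T=\poly(\Lambda\log n)$ rounds. In round $t$ it outputs unit vectors $v^{t}=(v^t_i)_{i\in I}$ of dimension $\poly(\Lambda\log n)$, and then receives a form $\varphi_t$ of width $\Lambda$. With high probability, every $y\in\{\pm1\}^I$ satisfies
\[
\frac1T\sum_t\varphi_t(y)\ge\frac1T\sum_t\varphi_t(v^t)-\frac12 .
\]
It uses $\poly(\Lambda\log n)$ products of vectors with the matrices of the $\varphi_t$, and $n\poly(\Lambda\log n)$ further time.
\end{lemma}

\begin{proof}
Put $\Lambda'=33\Lambda^2$, $\eta=1/(20\Lambda')$, $T=\lceil\eta^{-2}\ln|I|\rceil$ and $R=\diag(\rho)$. Let $X=R^{-1/2}P_tR^{-1/2}$.

As in \cite{AK}, we truncate the Taylor series of $\exp(-\frac\eta2\sum_{s<t}M_s)$ at degree $O(\eta T+\log(1/\eta))$. We then apply a fresh Johnson--Lindenstrauss projection to dimension $O(\eta^{-2}\log n)$ and rescale. With high probability this gives vectors $\tilde v_i$ with
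\[
|\ip{\tilde v_i,\tilde v_j}-X_{ij}|\le\eta\sqrt{X_{ii}X_{jj}}\qquad\text{for all }i,j.
\]
We output $v_i=\tilde v_i/\norm{\tilde v_i}$.

Let $s_i$ be the sign of $\norm{\tilde v_i}^2-1$, and let $e=\sum_i\rho(i)\,|\norm{\tilde v_i}^2-1|$. Define
\[
\varphi'_t(y)=\varphi_t(y)+16\Lambda^2\sum_i\rho(i)s_i\bigl(y_i^2-\norm y_\rho^2\bigr).
\]
This form has width $\Lambda'$ and agrees with $\varphi_t$ on $\{\pm1\}^I$. At $\tilde v$, the added term is at least $16\Lambda^2(e-\eta)$. Since $\norm{v_i-\tilde v_i}^2\le|\norm{\tilde v_i}^2-1|$, we also have
\[
|\varphi_t(v)-\varphi_t(\tilde v)|\le3\Lambda\sqrt e\le16\Lambda^2e+\tfrac9{64}.
\]
Finally, if $Q'$ is the matrix of $\varphi_t'$, then $|\varphi'_t(\tilde v)-\ip{Q',X}|\le\eta\Lambda'$. Together these bounds give $\ip{Q',X}\ge\varphi_t(v)-1/4$.

Take $M_t=R^{-1/2}Q'R^{-1/2}/\Lambda'$, and bound $\lambda_{\min}$ in \eqref{eq:regret} using the unit vector $R^{1/2}y$. This loses a further $2\eta\Lambda'=1/10$ on average.
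\end{proof}

\section{Wedge expansion of permuted graphs}\label{app:wedge}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
Let $g_u$ be the degree of $u$ in $G$, and let $h_k$ be the degree of $k$ in $H$. Let $\mathbf g_u$ and $\mathbf h_k$ be the indicator vectors of the corresponding neighborhoods. Put
\[
Q=\log^3n,\qquad \nu_0(i)=\sum_{u:\,ui\in G}\frac1{g_u+d}.
\]
Then $\nu_0(V)\le n$. By symmetry it suffices to count wedges $(i,u,j)$ in which $ui\in G$ and $uj$ is noise.

\paragraph*{Reduction to a matrix sum}
A center $u=\pi(k)$ with $h_k>Q(g_u+d)$ contributes at most $g_u\le h_k/Q$. All such centers together contribute at most $2\alpha/Q$. For the other centers, define
\[
M_{k,u}=\mathbf 1[h_k\le Q(g_u+d)]\,\frac{\mathbf g_u\mathbf h_k^{\mathsf T}}{g_u+d},\qquad M=\sum_kM_{k,\pi(k)}.
\]
We have $K\ge0$ entrywise and $D(u)\ge g_u+d$. So, whatever is deleted, these centers contribute at most $\sum_{i,l}M(i,l)K(i,\pi(l))$.

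\paragraph*{The mean}
Each $\pi(k)$ is uniform on a set of at least $an$ vertices. Hence $\E M(i,l)\le\nu_0(i)h_l/(an)$. We claim that
\begin{equation}\label{eq:nu0}
\sum_i\nu_0(i)K(i,j)=\sum_u\sum_{i:\,ui\in G}\frac{K(i,j)}{g_u+d}\le4\sqrt\gamma\,n\qquad\text{for all }j.
\end{equation}
At most $2\sqrt\gamma n$ vertices $u$ have more than $d/\sqrt\gamma$ noise edges, and each contributes at most $1$. Every other $u$ has $D(u)\le2\gamma^{-1/2}(g_u+d)$. These vertices therefore contribute at most $2\gamma^{-1/2}\sum_i\nu(i)K(i,j)\le2\sqrt\gamma n$. This proves \eqref{eq:nu0}, and so
\[
\sum_{i,l}\E M(i,l)\,K(i,\pi(l))\le8\sqrt\gamma\,\alpha/a.
\]

\paragraph*{The fluctuation}
Let $L=\diag(d\nu_0(i)+d)$ and $R=\diag(h_l+d)$, so that $\Tr L\le2\alpha$ and $\Tr R\le3\alpha$. Let $X_{k,u}=L^{-1/2}M_{k,u}R^{-1/2}$. We use the four bounds
\[
\norm{L^{-1/2}\mathbf g_u}^2\le \frac{g_u}d,\quad \norm{R^{-1/2}\mathbf h_k}^2\le \frac{h_k}d,\quad \mathbf g_u\mathbf g_u^{\mathsf T}\preceq g_u\diag(\mathbf g_u),\quad \mathbf h_k\mathbf h_k^{\mathsf T}\preceq h_k\diag(\mathbf h_k).
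\]
Since $g_uh_k\le Q(g_u+d)^2$ whenever $X_{k,u}\ne0$, they give $\norm{X_{k,u}}\le\sqrt Q/d$ and
\begin{align*}
\sum_uX_{k,u}X_{k,u}^{\mathsf T}&\preceq\frac{h_k}d\,L^{-1/2}\diag(\nu_0)L^{-1/2}\preceq\frac{h_k}{d^2}\,\mathrm{Id},\\
\sum_kX_{k,u}^{\mathsf T}X_{k,u}&\preceq\frac Qd\,R^{-1/2}\diag(h)R^{-1/2}\preceq\frac Qd\,\mathrm{Id}.
\end{align*}
Apply Fact~\ref{fact:bern}, separately on $A$ and on $B$, to the symmetric dilations of the $X_{k,u}$ minus their average. Centering at most doubles the norms and does not increase the variance. The displayed bounds give $\sigma^2\le\max\{2/(ad),\,Q/d\}$. As $d\ge\log^{10}n$, with high probability
\[
\norm{L^{-1/2}(M-\E M)R^{-1/2}}=O\bigl(\sqrt{Q\log n/d}\bigr)=O(\log^{-3}n).
\]
This event does not depend on $K$ or on the deletions. Write $K(i,j)=\ip{\psi_i,\psi_j}$ with $\norm{\psi_i}\le1$. By Cauchy--Schwarz,
\[
\sum_{i,l}(M-\E M)(i,l)\ip{\psi_i,\psi_{\pi(l)}}\le O(\log^{-3}n)\sqrt{\Tr L\cdot\Tr R}=O(\alpha\log^{-3}n).\qedhere
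\]
\end{proof}

\begin{remark}
Wedge expansion also holds in the model of \cite{MMV12,CDM}, where cut edges appear independently with probability $p$ and $G$ is chosen afterwards. Take $\alpha=\max\{pn^2,n\log^{10}n\}$, let $J$ be the adjacency matrix of the random edges, and let $\bar\psi_u=\sum_{i:\,ui\in G}\psi_i/(g_u+d)$. The sum in Definition~\ref{def:wedge} is at most $2\sum_{u,j}J_{uj}\ip{\bar\psi_u,\psi_j}$. The required bound follows from \eqref{eq:nu0} and the standard estimate $\norm{J-\E J}=O(\sqrt{d\log n})$. So Theorem~\ref{thm:tech} applies in that model, with $q=O(1)$.
\end{remark}

\section{The oracle}\label{app:oracle}

This section proves Lemma~\ref{lem:oracle}. Every vertex uses the vector of its supernode. Put
\[
b_i=\ip{v_i,v_0},\qquad w_i=v_i-b_iv_0,\qquad \ell(i,j)=\tfrac14\norm{v_i-v_j}^2=\tfrac12\bigl(1-b_ib_j-\ip{w_i,w_j}\bigr).
\]
We regard $b_i$ and $\ell(i,j)$ as the values at $v$ of the forms $y_iy_0$ and $(y_i-y_j)^2/4$. We fix
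\[
s=\eps^5,\qquad r=\eps^{11},\qquad\theta=\eps^9,\qquad\beta=\log^{-6}n.
\]
Note that $\log^2n=\eps^{-200}$ and $\log^{-3}n=\eps^{300}$.

Let $\Psi$ be a maximum of quadratic forms. To \emph{test $\Psi\le t$ with margin $t'$} means the following. If $\Psi(v)>t+t'$, the oracle takes a form $\psi$ attaining the maximum at $v$. It stops and returns \textbf{no} with $(\psi-ty_0^2)/t'$. This form is valid provided that $\Psi(x)\le t$. Otherwise the oracle continues, knowing that $\Psi(v)\le t+t'$. The margin is $t'=t$ unless we say otherwise. Widths are checked at the end of the section.

\subsection{The basic tests}\label{app:basic}

Let $c_{ij}=\max\{\ell(i,j),|b_i-b_j|/2\}$. This vanishes inside supernodes, and at $x$ it is the indicator that $ij$ is cut. We test
\[
\sum_{ij\in E^\circ}c_{ij}\le\tau\ \text{ with margin }\eps\alpha,\qquad\Bigl|\sum_{i\in V}b_i-(|A|-|B|)\Bigr|\le0\ \text{ with margin }\eps n .
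\]
After these tests, the quantities $\lambda(u)=d+\sum_{i\in N(u)}\ell(u,i)$ sum to $O(\alpha)$.

Next we find a unit vector $e$ that maximizes $\sum_i\mu(i)\ip{v_i-z_iv_0,e}^2$ up to a factor $2$. This is an eigenvalue problem in dimension $\poly(q\log n)$. If the value is at least $\delta$, we return the global form whose direction $f_i$ is proportional to $\ip{v_i-z_iv_0,e}$. Its value at $v$ is at least $1$. Otherwise, by considering vectors orthogonal to $v_0$, we obtain
\begin{equation}\label{eq:spread}
\sum_{i\in V}\mu(i)\ip{w_i,e}^2\le2\delta\qquad\text{for every $e$ with }\norm e\le1 .
\end{equation}

Let $\Ball(i,t)=\{j\in V:\norm{v_i-v_j}\le t\}$. Call $i$ \emph{light} if $\mu(\Ball(i,s))<\beta$.

\begin{lemma}\label{lem:mixed}
Assume \eqref{eq:spread} and wedge expansion.
\begin{enumerate}
\item[(a)] The mixed wedges $(i,u,j)$ with $\ip{w_i,w_j}\ge\eps^4/2$ have total weight $O(\eps^{23}\alpha)$.
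\item[(b)] The mixed wedges with $\ell(i,j)\le4r$ and at least one light end have total weight $O(\eps^{300}\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\nu\le3n\mu$. For (a), take $K(i,j)=\ip{w_i,w_j}^2$. By \eqref{eq:spread} we may use $\gamma=6\delta$. On the wedges in question, $K\ge\eps^8/4$.

For (b), let $L'=\{i:\mu(\Ball(i,s/2))<\beta\}$. Take $K(i,j)=\exp(-\ell(i,j)/r)$ on $L'\times L'$, and $K=0$ elsewhere. This is a restricted Gaussian kernel, so it is positive semidefinite. We may use $\gamma=3(\beta+\exp(-s^2/(16r)))\le6\beta$. The ends of a wedge in question are within distance $4\sqrt r\le s/2$ of each other. So both lie in $L'$, and $K\ge\exp(-4)$ on this wedge.
\end{proof}

\subsection{The partitioning procedure}

Let $U^+=\{i:\norm{w_i}\ge\eps^4/2\}$. In the next lemma, sums over $\Gamma$ are weighted.

\begin{lemma}\label{lem:part}
Assume \eqref{eq:spread}. Let $\Gamma$ be a multigraph on the supernodes in $U^+$, with all edges of the same weight. Suppose that $x$ cuts
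\begin{enumerate}
\item weight at most $\eps^{22}\alpha$ in $\Gamma$;
\item weight at most $\eps^{290}\alpha$ among the edges of $\Gamma$ that have $\ell\le r$ and two light ends.
\end{enumerate}
With high probability we can either return \textbf{no} with a valid form, or find a partition $P$ of $U^+$ into unions of supernodes. Every part of $P$ has $\mu$-measure at most $\eps^{52}$, and $P$ cuts weight $O(\eps^{11}\alpha)$ in $\Gamma$.
\end{lemma}

\begin{proof}
\emph{Long edges.} Test $\sum_\Gamma\ell\le\eps^{22}\alpha$. The edges with $\ell>r$ then have weight at most $2\eps^{11}\alpha$.

\emph{Vertices that are not light.} Sample $k=O(\beta^{-1}\log n)$ vertices with probability proportional to $\mu$. Keep as \emph{landmarks} those samples $c$ with $\mu(\Ball(c,2s))\ge\beta$. With high probability, every vertex that is not light lies within distance $s$ of a landmark.

Let $\bar v_c$ be the $\mu$-average of the vectors in $\Ball(c,2s)$. Let $f_c(i)=(1-\ip{v_i,\bar v_c})/2$, which is the $\mu$-average of $\ell(i,\cdot)$ over that ball. A vertex that is not light has $f_c(i)\le9s^2/4$ for some landmark $c$. Test
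\[
\sum_{ij\in\Gamma}\max_c|f_c(i)-f_c(j)|\le\eps^{22}\alpha .
\]
This holds at $x$, where each term is at most $1$ and vanishes if $x_i=x_j$.

Following \cite{CKR}, pick $t$ uniformly from $[3s^2,4s^2]$ and order the landmarks at random. Assign each $i\in U^+$ to the first landmark with $f_c(i)\le t$. The set $L$ of unassigned vertices contains only light vertices.

Fix an edge $ij$, and rank the landmarks by $\min\{f_c(i),f_c(j)\}$. Suppose that the landmark $c$ of rank $h$ is the first to capture an endpoint, and that it misses the other one. Then $t$ lies between $f_c(i)$ and $f_c(j)$, and $c$ precedes the $h-1$ landmarks of lower rank. So $ij$ is separated with probability at most $(1+\ln k)\max_c|f_c(i)-f_c(j)|/s^2$. The expected separated weight is $O(\log\log n)\,\eps^{12}\alpha\le\eps^{11}\alpha$. With high probability, the best of $O(\log n)$ trials separates weight at most $2\eps^{11}\alpha$.

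A vertex assigned to $c$ has $\norm{v_i-\bar v_c}^2\le4f_c(i)\le16s^2$. So each group has diameter at most $8s\le\eps^4/4$. If $j$ is in the group and $e=w_j/\norm{w_j}$, then every member $i$ has $\ip{w_i,e}\ge\eps^4/4$. By \eqref{eq:spread}, the group has measure at most $32\delta/\eps^8\le\eps^{52}$.

\emph{Light vertices.} Apply Fact~\ref{fact:ed} to the edges of $\Gamma$ inside $L$ with $\ell\le r$, using the measure $\mu$ and $\Phi=\eps^{211}\alpha$. This cuts weight $O(\eps^{11}\alpha)$. If every cluster has measure at most $\eps^{52}$, the clusters and the groups together form $P$.

Otherwise, let $Z$ be a cluster of larger measure, and draw $i,j$ independently from $\mu$ conditioned on $Z$. By hypothesis 2 and the expansion of $Z$, one side of $x$ in $Z$ has measure at most $\eps^{290}\alpha/\Phi=\eps^{79}$. Hence $\Pr[x_i\ne x_j]\le2\eps^{27}\le\eps^9$. On the other hand, \eqref{eq:spread} gives $\norm{\E w_i}^2\le2\delta/\mu(Z)\le2\eps^{10}$, so
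\[
\E\ell(i,j)\ge\tfrac12\bigl(\E\norm{w_i}^2-\norm{\E w_i}^2\bigr)\ge\eps^8/8-\eps^{10}>2\eps^9 .
\]
Thus the test $\E\ell(i,j)\le\eps^9$ returns a valid form.
\end{proof}

\subsection{From wedges to edges}

Let $U=\{i:|b_i|<1-\eps\}$. For $i\in U$ we have $\norm{w_i}^2\ge\eps$, so $U\subseteq U^+$. An edge $ij$ of $F$ is \emph{correlated} if $i,j\in U$ and $\ip{w_i,w_j}\ge\eps^2$. This includes the edges of $U$ that lie inside a supernode. Let $N_c(u)$ be the set of neighbors joined to $u$ by correlated edges.

\begin{lemma}\label{lem:classes}
After the basic tests, with high probability we can either return \textbf{no} with a valid form, or partition $U$ into classes of at most $6\eps^{52}n$ vertices so that $O(\eps\alpha)$ correlated edges join different classes.
\end{lemma}

\begin{proof}
Under the hypotheses of Theorem~\ref{thm:tech}, a wedge is mixed exactly when $x$ separates its ends.

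\paragraph*{Step 1: sampling wedges}
Call a wedge \emph{split} if its ends lie in different supernodes. A split wedge contains an edge of $E^\circ$. Make $N=\lceil n(W/\alpha)^2\log^{10}n\rceil$ independent draws as follows. Pick a uniformly random oriented edge $(u,i)$ of $E^\circ$ and a uniformly random $j\in N(u)$. If $(i,u,j)$ is split, keep it with probability $\deg(u)/D(u)$, halved if $uj\in E^\circ$. Give each kept wedge the weight $4|E^\circ|/N$.

For any set of split wedges that is closed under reversal, the sampled weight is an unbiased estimate of the true weight. By Hoeffding's inequality, the error exceeds $\eps^{300}\alpha$ with probability $\exp(-\Omega(n\log^4n))$. Given $v$ and $x$, every set to which we apply this is one of a constant number of sets determined by a partition of $U^+$. A union bound over at most $n^n$ partitions shows that all these estimates are accurate with high probability.

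The split wedges with end $i$ have weight at most $2\omega(i)$, and each sample has weight at most $4d/\log^{10}n$. By Chernoff's bound, with high probability the sampled weight at every end $i$ is $O(\omega(i)+d)$.

\paragraph*{Step 2: wedges with correlated ends}
Let $\cS_1$ be the set of wedges $(i,u,j)$ with $\ip{w_i,w_j}\ge\eps^4/2$. Their ends lie in $U^+$. Let $\Gamma$ contain one edge $ij$ for each sampled wedge in $\cS_1$. By Lemma~\ref{lem:mixed} and Step 1, $\Gamma$ satisfies the hypotheses of Lemma~\ref{lem:part}. Unless the oracle stops, we obtain a partition $P$ that separates the ends of $\cS_1$-wedges of true weight $O(\eps^{11}\alpha)$. We write $P(i)$ for the part containing $i$.

\paragraph*{Step 3: wedges whose ends share a frequent part}
A part $Z$ is \emph{frequent} for $i$ if $|N(i)\cap Z|\ge\theta D(i)$. Each vertex has at most $1/\theta$ frequent parts. Let $\cS_2$ be the set of wedges $(i,u,j)\notin\cS_1$ such that
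\begin{itemize}
\item the edges $ui$ and $uj$ are correlated;
\item $P(u)$ is frequent for both $i$ and $j$;
\item $P(i)\ne P(j)$.
\end{itemize}

Let $K(i,j)$ be $\theta$ times the number of parts that are frequent for both $i$ and $j$. This matrix is positive semidefinite, has entries in $[0,1]$, and is at least $\theta$ on $\cS_2$. The vertices for which a given part $Z$ is frequent have $\nu$-measure at most
\[
\frac1\theta\sum_i\nu(i)\frac{|N(i)\cap Z|}{D(i)}=\frac{\nu'(Z)}\theta\le3\eps^{43}n .
\]
So wedge expansion applies with $\gamma=3\eps^{43}$. It shows that the mixed wedges in $\cS_2$ have weight $O(\eps^{12.5}\alpha)$.

We may therefore test that the weighted sum of $\ell(i,j)$ over the sampled wedges of $\cS_2$ is at most $\eps^{12}\alpha$. Each wedge of $\cS_2$ has both ends in $U$ and lies outside $\cS_1$, so it has $\ell(i,j)\ge\eps/4$. If the test passes, $\cS_2$ thus has true weight $O(\eps^{11}\alpha)$.

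Let $\kappa(u)$ be the weight of the wedges in $\cS_1\cup\cS_2$ with center $u$ and ends in different parts. We have shown that
\begin{equation}\label{eq:kappa}
\sum_u\kappa(u)=O(\eps^{11}\alpha).
\end{equation}

\paragraph*{Step 4: correlated neighbors lie in one part}
For $u\in U$, let $p(u)$ be a part containing the largest number of members of $N_c(u)$. Let $e_u=|N_c(u)\setminus p(u)|$. Let $n_u$ count the $i\in N_c(u)$ for which $P(i)$ is not frequent for $u$. We prove that $\sum_un_u$ and $\sum_ue_u$ are $O(\eps\alpha)$. We may ignore vertices with $N_c(u)=\emptyset$. Call $u$ \emph{tight} if $D(u)\ge32\lambda(u)/\eps^4$, and \emph{loose} otherwise.

Let $u$ be tight, and let $J=\{j\in N(u):\ell(u,j)\le\eps^4/16\}$. Then
\[
|J|\ge D(u)-16\lambda(u)/\eps^4\ge D(u)/2.
\]
Each $j\in J$ has $\norm{w_j-w_u}\le\eps^2/2$. So $(i,u,j)\in\cS_1$ for all $i\in N_c(u)$ and $j\in J$. Let $Z$ be a part containing the largest number of members of $J$. If $P(i)\ne Z$, or if $P(i)$ is not frequent for $u$, then at least $D(u)/4$ members of $J$ lie outside $P(i)$. Each such $i$ contributes at least $1/4$ to $\kappa(u)$. Hence
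\[
e_u\le4\kappa(u)\quad\text{and}\quad n_u\le4\kappa(u)\qquad\text{for tight }u.
\]

For the loose vertices, the bound $\sum_u\lambda(u)=O(\alpha)$, \eqref{eq:kappa} and Cauchy--Schwarz give
\begin{equation}\label{eq:loose}
\sum_{u\text{ loose}}D(u)=O(\eps^{-4}\alpha),\qquad\sum_{u\text{ loose}}\sqrt{\kappa(u)D(u)}=O(\eps^{3.5}\alpha).
\end{equation}

Let $u$ be loose, and consider the neighbors counted by $n_u$. The average of their vectors $w_i$ has inner product at least $\eps^2$ with $w_u$, so its squared norm is at least $\eps^4$. Therefore at least $\eps^4n_u^2/2$ ordered pairs of them form wedges in $\cS_1$. At most $\theta D(u)n_u$ of the pairs lie within one part. Thus $\kappa(u)D(u)\ge\eps^4n_u^2/2-\theta D(u)n_u$, which implies
\[
n_u\le4\theta\eps^{-4}D(u)+2\eps^{-2}\sqrt{\kappa(u)D(u)} .
\]
Together with \eqref{eq:loose} and the tight case, this gives $\sum_un_u=O(\eps\alpha)$.

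Now let $Y_u$ be the set of $i\in N_c(u)$ for which $P(u)$ is frequent for $i$. Counting correlated edges from their other endpoint gives $\sum_u|N_c(u)\setminus Y_u|=\sum_in_i$. Let $e_u'$ be the number of members of $Y_u$ outside the part that contains the most of them. Every member of $Y_u$ lies in a different part from at least $e_u'$ others. Each such ordered pair forms a wedge counted by $\kappa(u)$. So $(e'_u)^2\le\kappa(u)D(u)$, and
\[
e_u\le|N_c(u)\setminus Y_u|+\sqrt{\kappa(u)D(u)} .
\]
Summing this over loose vertices and adding the tight case gives $\sum_ue_u=O(\eps\alpha)$.

\paragraph*{Step 5: the classes}
Give $u\in U$ the unordered label $\{P(u),p(u)\}$, where $p(u)=P(u)$ if $N_c(u)$ is empty. Vertices with the same label form a class. A class lies in the union of two parts, and $\mu\ge1/(3n)$ pointwise. So a class has at most $6\eps^{52}n$ vertices.

A correlated edge $ui$ with $i\in p(u)$ and $u\in p(i)$ has the same label at both ends. All other correlated edges are counted by $\sum_ue_u$.
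\end{proof}

\subsection{Rounding}\label{app:round}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Run the basic tests and the procedure of Lemma~\ref{lem:classes}, and suppose that neither stops. Let $b_i'$ be $b_i/(1-\eps)$ truncated to $[-1,1]$, so that $|b_i'-b_i|\le\eps$. For $i\notin U$, set $y_i=b_i'\in\{\pm1\}$. Draw an independent uniform threshold in $(-1,1)$ for each class. For $i\in U$, set $y_i=1$ if $b'_i$ exceeds the threshold of its class, and $y_i=-1$ otherwise. Let $S=\{i:y_i=1\}$.

\emph{Value.} An edge inside a class, or with an endpoint outside $U$, is cut with probability $|b_i'-b_j'|/2\le c_{ij}/(1-\eps)$.

An edge between classes that is not correlated has $1-b_ib_j\ge\eps$ and $\ip{w_i,w_j}<\eps^2$. Hence $\ell(i,j)\ge(1-\eps)(1-b_ib_j)/2$. It is cut with probability
\[
\frac{1-b_i'b_j'}2\le\frac{1-b_ib_j}{2(1-\eps)^2}\le\frac{c_{ij}}{(1-\eps)^3}.
\]
The remaining edges number $O(\eps\alpha)$. So the expected value is at most $\tau+O(\eps\alpha)$. By Markov's inequality, the value is at most its mean plus $\eps\alpha$ with probability $\Omega(\eps)$.

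\emph{Balance.} The sum $\sum_iy_i$ has mean within $2\eps n$ of $|A|-|B|$, and its variance is at most $6\eps^{52}n^2$. By Chebyshev's inequality, $||S|-|A||\le2\eps n$ except with probability $O(\eps^{50})$. We make $O(\eps^{-1}\log n)$ trials, and return \textbf{yes} with the cheapest one that meets this size bound.

\emph{Width and time.} Both $E^\circ$ and the sampled wedges have weighted degree $O(W)\rho(i)$ at each supernode $i$, because $d\le3\alpha\mu$ pointwise. So the sums over edges in our tests have width $O(W)$. In the landmark test there is an extra factor $\poly(k/\beta)=\poly(\log n)$. All these sums are divided by margins of at least $\eps^{22}\alpha$.

The balance test, the test on a cluster $Z$ and the global form have width $\poly(1/\eps)$. This follows from Cauchy--Schwarz and the bounds $\mu\le6\rho$, $\rho(0)\ge1/6$, $\mu(Z)\ge\eps^{52}$ and $\norm z_\mu\le1/\delta$.

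The matrix of each form is the sum of a matrix with $O(m+n+N)$ nonzero entries and $\poly(\log n)$ rank-one matrices. Every step above takes time $(m+n+N)\poly(q\log n)$, and $N=n\poly(q\log n)$.
\end{proof}

\section{Noise inside the communities}\label{app:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Theorem~\ref{thm:wedge} holds for every $H$, so we may assume wedge expansion. Let $Y$ be the set of vertices at which at least half of the edges are noise. Their degrees sum to at most $4\alpha$. If $|Y|\ge an/4$, the $\lceil an/4\rceil$ vertices of least degree give the required cut. We always include this cut among the candidates, and return the cheapest candidate that is balanced enough. From now on assume $|Y|<an/4$.

\paragraph*{The reference assignment}
Let $x'$ equal $1$ on $Y$ and $x$ elsewhere. It cuts at most $5\alpha$ edges, and $|\sum_ix_i'|\le(1-3a/2)n$. Vertices of $Y$ have degree at most $2\Delta$, so they are singleton supernodes. The other supernodes do not cross $(A,B)$, as before. Hence $x'$ is constant on supernodes.

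We run Algorithm~\ref{alg} with $\tau=5\alpha$ and the new size requirement, and analyze it with $x'$ in place of $x$. The balance test becomes $|\sum_ib_i|\le(1-3a/2)n$, with margin $\eps n$. It remains to describe the oracle after the basic tests.

Every edge cut by $x'$ has an endpoint $u$ at which at least half of the edges are of the other type. For a noise edge, take an endpoint outside $Y$. For an edge of $G$, take an endpoint in $Y$.

Call $u$ \emph{$t$-anchored} if at least $3D(u)/4$ of its neighbors $j$ have $\ell(u,j)\le t$. Let $E(t)$ be the set of edges with $\ell\le t$ whose two endpoints are $t$-anchored. Suppose that $x'$ cuts an edge $ui\in E(t)$, with $u$ chosen as above. Then at least $D(u)/4$ edges $uj$ of the other type have $\ell(u,j)\le t$. So
\begin{equation}\label{eq:anchor}
\text{the mixed wedges $(i,u,j)$ with $\ell(u,j)\le t$ have weight at least $1/4$.}
\end{equation}
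Different cut edges give different wedges.

\paragraph*{Discarding $O(\alpha)$ edges}
Fix the constants $\eps_0=a/10$ and $t_0=\eps_0/400$. Let $U_0=\{i:|b_i|<1-\eps_0\}$. Let $E_1$ consist of the edges of $E(t_0)$ whose two endpoints have $\norm{w_i}^2\ge\eps_0/4$.

In the wedges \eqref{eq:anchor} of an edge of $E_1$, both $w_i$ and $w_j$ are within $\norm{w_u}/5$ of $w_u$. So $\ip{w_i,w_j}\ge\eps_0/8$. By Lemma~\ref{lem:mixed}(a), $x'$ cuts at most $\eps^{22}\alpha$ edges of $E_1$. We test $\sum_{E_1}\ell\le\eps^{22}\alpha$. Only edges of $E^\circ$ contribute to this sum, so the width is bounded as before.

Only $O(\alpha)$ edges have $\ell>t_0$. A vertex that is not $t_0$-anchored has $D(u)\le4\lambda(u)/t_0$, so such vertices have total degree $O(\alpha)$. An edge at $U_0$ with $\ell\le t_0$ meets the norm condition at both endpoints. Hence all but $O(\alpha)$ of the edges at $U_0$ lie in $E_1$.

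By the last test, only $O(\alpha)$ edges at $U_0$ then have $\ell>r$. So the vertices of $U_0$ that are not $r$-anchored also have total degree $O(\alpha)$. It follows that all but $O(\alpha)$ of the edges inside $U_0$ lie in $E(r)$.

\paragraph*{Partitioning and rounding}
Let $\Gamma$ consist of the edges of $E(r)\cap E^\circ$ inside $U_0$, each of weight $1$. Since $\Gamma\subseteq E_1$, hypothesis 1 of Lemma~\ref{lem:part} holds for $x'$. Hypothesis 2 follows from \eqref{eq:anchor} with $t=r$ and Lemma~\ref{lem:mixed}(b), because those wedges have a light end and $\ell(i,j)\le4r$.

Unless the oracle stops, we obtain a partition of $U_0$ into classes of at most $3\eps^{52}n$ vertices, with $O(\alpha)$ edges between classes. Round as in Appendix~\ref{app:round}, with $\eps_0$ and $U_0$ in place of $\eps$ and $U$ in the definitions of $b'$ and $y$. The expected value is at most $\sum c_{ij}/(1-\eps_0)+O(\alpha)=O(\alpha)$. With probability $1-o(1)$,
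\[
\Bigl|\sum_iy_i\Bigr|\le(1-3a/2+\eps_0+2\eps)n\le(1-a)n,
\]
so each side has at least $an/2$ vertices. With high probability, one of $O(\log n)$ trials meets this bound and has value $O(\alpha)$. The proof of Theorem~\ref{thm:tech} now applies unchanged.
\end{proof}

\end{document}
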